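# ONLINE UNIVERSAL EMBEDDING OF PERMUTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of independent uniform numbers is revealed one element at a time. For each of the $k!$ patterns of length $k$, we must select online a subsequence whose elements appear in that relative order. Altschuler, Dubroff and Tikhomirov asked how long this takes, and suspected that the time is not $O(k^2)$.

We show that the optimal expected time is $(c_++o(1))\,k^2\ln k$. Here $c_+\approx 0.5056$ is the constant for which the hardest single pattern takes time $(c_++o(1))k^2$. The threshold is sharp, and it is unchanged if only relative ranks are revealed. We also find the asymptotic time needed for the easiest family containing a fixed fraction of all patterns. Our approach treats a pattern as a heap ordering of a binary tree, and has parallels with the slot and banding arguments developed for heapable subsequences.

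## 1. Introduction

Selecting an increasing subsequence from a random stream, without seeing the future, is a classical problem in optimal stopping. The same task makes sense for any prescribed relative order, or *pattern*. For example, the stream $0.4,\,0.9,\,0.1,\,0.7$ contains the pattern $213$, as $0.4,\,0.1,\,0.7$. But a selector who lets $0.4$ pass and takes $0.9$ cannot finish until a value above $0.9$ arrives.

This paper concerns selecting all patterns of length $k$ at once. Picture $k!$ selectors watching the same stream. Each has its own pattern, and each must accept or reject every element on arrival. They may coordinate in any way, and several may accept the same element. We are done when the last of them is done. Three questions arise:

- One pattern takes time of order $k^2$. Can all patterns be selected in time of that order?
- If not, what is the growth rate, and what is the leading constant?
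- Does it help to give up on most of the patterns?

The first two make up the *online universality* question of Altschuler, Dubroff and Tikhomirov [1]. We answer all three.

### 1.1. Overview of Results.

Our main result (Theorem 3) is that the optimal expected time to select all patterns of length $k$ is
$$(c_++o(1))\,k^2\ln k,\qquad 0.50547\le c_+\le 0.50568,$$
where $c_+$ is the single-pattern constant of [1]. Serving every pattern therefore costs asymptotically $\ln k$ times as much as serving the hardest one. With high probability, no strategy finishes earlier by a constant factor.

Discarding patterns changes little. Every family containing at least an exponentially small fraction of the patterns still needs time $\Omega(k^2\ln k)$ (Corollary 2). Among families containing a fixed fraction, the easiest needs time $(c_{\rm typ}+o(1))k^2\ln k$, where $c_{\rm typ}k^2$ is the asymptotic cost of one typical pattern (Theorem 4).

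The proofs have parallels in the work of Byers, Heeringa, Mitzenmacher and Zervas on heapable subsequences [4]. They describe a partly built binary tree by its free slots, and they fill a tree online by *banding*, which reserves disjoint ranges of values for different parts of it. They also grow a small seed tree whose many slots absorb the rest of the input.

Our upper bound uses banding, with a greedy deadline rule inside each band. Our lower bound turns an abundance of slots against the selectors. A tree with many free slots can be continued in many orders, and some order will ask next for a slot that the stream is about to neglect. The difficulty is that each selector knows its whole pattern in advance. We handle this by following a large set of selectors that have made identical choices so far.

### 1.2. Previous Work.

Samuels and Steele [9] initiated the study of online increasing subsequences. Arlotto, Mossel and Steele [2] showed that selecting one of length $k$ takes optimal expected time $(1/2+o(1))k^2$. Altschuler, Dubroff and Tikhomirov [1] extended the theory to an arbitrary single pattern, and theirs is the closest work to ours. We use their recurrence, their limiting constants, and their potential function, which adds up a cost for each free slot. Their results give the lower bound $(c_+-o(1))k^2$ for online universality.

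The known upper bound is $O(k^2\ln k)$. Give each value its own band of width $1/k$, always accept the first element in the band needed next, and take a union bound over patterns. This argument is attributed to Alon in [6]. It was stated for the offline problem, but the rule is online.

The offline problem asks when a random permutation merely contains every pattern, and goes back to a conjecture of Alon recorded in [3]. He and Kwan [6] proved that length $2000k^2\ln\ln k$ suffices with high probability. They also proved that length $20k^2$ suffices for a fixed family of $(1-o(1))k!$ patterns. Our lower bounds show that neither result has an online counterpart.

## 2. Definitions

Let $S_k$ be the set of permutations of $\{1,\dots,k\}$, which we call patterns. The *stream* $X_1,X_2,\dots$ consists of independent uniform variables on $[0,1]$.

A *strategy* for $\pi\in S_k$ is a sequence of almost surely finite stopping times $t_1(\pi)<\dots<t_k(\pi)$ such that, almost surely, $X_{t_i(\pi)}<X_{t_j(\pi)}$ exactly when $\pi(i)<\pi(j)$. A strategy for a family $F\subseteq S_k$ consists of a strategy for each member. All of these read the same stream, and they may share randomness that is independent of it. We write
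$$t^*=\max_{\pi\in F}t_k(\pi),\qquad \mathrm{OPT}(F)=\inf \mathbb E\,t^*,$$
with the infimum over all strategies for $F$. *With high probability* means with probability $1-o(1)$ as $k\to\infty$.

Inserting $\pi(1),\dots,\pi(k)$ into a binary search tree produces a binary tree, the *shape* of $\pi$. Left and right children are distinguished, and there are at most $4^k$ shapes. For a node $v$ of a tree $T$, let $T_v$ be the subtree consisting of $v$ and all its descendants.

The order of insertion is a *heap ordering* of the shape, meaning that each node comes after its parent. The patterns of shape $T$ correspond bijectively to the heap orderings of $T$. By the hook formula [8], their number is
$$k!\Big/\prod_{v\in T}|T_v|. \tag{1}$$
For example, $2143$, $2413$ and $2431$ are the three patterns of one shape.

A strategy *places* the nodes of the shape in this order. After $j$ placements, the accepted values cut $[0,1]$ into $j+1$ intervals, one for each free slot of the partial tree. An unplaced node $v$ is *available* if it is the root or its parent has been placed. It must then be placed in the interval $I_v$ of its slot. If it is placed at relative position $z\in(0,1)$ in $I_v$, its children receive intervals of lengths $z|I_v|$ and $(1-z)|I_v|$. The intervals of two nodes are disjoint unless one node is an ancestor of the other.

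Define the *cost* $\beta$ of a tree recursively. Put $\beta(\emptyset)=0$. If the root of $T$ has left and right subtrees $L$ and $R$, put
$$\varphi_T(z)=\frac{\beta(L)}{z}+\frac{\beta(R)}{1-z},\qquad 
\beta(T)=\min_{0\le a<a'\le1}\frac{1+\int_a^{a'}\varphi_T(z)\,dz}{a'-a}.$$
A term belonging to an empty subtree is always read as $0$. The definition says that $\int_a^{a'}(\beta(T)-\varphi_T)\le1$ for every interval, with equality for some interval. Since $\varphi_T$ is convex, the set where $\varphi_T<\beta(T)$ is an interval. Hence
$$\int_0^1\big(\beta(T)-\varphi_T(z)\big)_+\,dz=1. \tag{2}$$

Write $\beta(\pi)$ for the cost of the shape of $\pi$. Let $\beta_k^+$, $\beta_k^{\rm typ}$ and $\beta_k^-$ be its maximum, mean and minimum over $S_k$. We quote the following from [1].

**Fact 1.** *For every pattern, $\mathrm{OPT}(\{\pi\})=\beta(\pi)$. The ratios $\beta_k^+/k^2$, $\beta_k^{\rm typ}/k^2$ and $\beta_k^-/k^2$ converge to limits $c_+$, $c_{\rm typ}$ and $c_-$, where*
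$$0.50547\le c_+\le0.50568,\qquad 0.48934\le c_{\rm typ}\le0.49967,\qquad c_-\ge1/4.$$
*For each $\varepsilon>0$, all but $o(k!)$ patterns in $S_k$ satisfy $|\beta(\pi)-c_{\rm typ}k^2|\le\varepsilon k^2$.*

The next estimate and identity (2) also appear in [1]. We include the short proof.

**Claim 1.** *For a nonempty tree $T$,*
$$0\le\sqrt{\beta(T)}-\sqrt{\beta(L)}-\sqrt{\beta(R)}\le1.$$
*In particular, $\beta(T)\le|T|^2$.*

*Proof.* Let $x=\sqrt{\beta(L)}$ and $y=\sqrt{\beta(R)}$. By Cauchy–Schwarz, $\varphi_T\ge(x+y)^2$, which gives the first inequality. For the second, let $s=x+y+1$. On the interval $[x/s,(x+1)/s]$ we have $\varphi_T\le s(x+y)$. Using this interval in the definition gives $\beta(T)\le s+s(x+y)=s^2$. $\square$

## 3. Banded Strategies

### 3.1. Banding with deadlines.

Fix an integer $m\ge1$ and let $b=\lceil k/m\rceil$. Split the values $1,\dots,k$ into $b$ consecutive *blocks* of size $m$, the last possibly smaller. Reserve the band $((i-1)/b,\,i/b]$ for block $i$. Let $\pi^{(i)}$ be the pattern formed by the entries of $\pi$ in block $i$, and put
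$$\gamma_m(\pi)=b\sum_{i=1}^b\beta(\pi^{(i)}).$$

Inside a band we accept a poorly positioned element only if it arrives early. For an increasing pattern the acceptance region is essentially a triangle, as in Kingman's greedy construction of increasing subsequences [7]. We give the region area slightly more than $\ln k$. So few such regions are empty that all patterns together can afford to wait for them.

**Theorem 1.** *Fix $m\ge1$ and $0<\varepsilon<1$. There are a strategy for $S_k$ and a random variable $Z\ge0$ with $\mathbb EZ=O(k^2)$ such that*
$$t_k(\pi)\le(1+\varepsilon)\,\gamma_m(\pi)\ln k+Z\qquad\text{for every }\pi\in S_k.$$

*Proof.* Implied constants may depend on $m$ and $\varepsilon$. Put $\Lambda=(1+\varepsilon)\ln k$. For a nonempty tree $T$ with subtrees $L,R$ and integers $1\le d\le D$, let
$$\kappa_d(T)=\frac{\beta(L)}{(d-1)/D}+\frac{\beta(R)}{1-d/D},$$
where a positive number divided by $0$ is $\infty$. By (2) and dominated convergence, we can fix $D$ so that
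$$\frac1D\sum_{d=1}^D\big(\beta(T)-\kappa_d(T)\big)_+\ge1-\frac\varepsilon4 \tag{3}$$
for every nonempty $T$ with at most $m$ nodes.

**The strategy.** A *task* is a pair $(T,I)$, consisting of a tree still to be placed and an interval reserved for it. The selector for $\pi$ starts with one task per block, namely the shape of $\pi^{(i)}$ together with band $i$. At every stage, the next entry of $\pi$ is the root of the tree in some task $(T,I)$.

To place that entry, wait until the time is a multiple $s$ of $k$. Cut $I$ into $D$ equal cells. Call cell $d$ *useful* if $\kappa_d(T)<\beta(T)$, and give it the deadline
$$\ell_d=\Lambda\,\frac{\beta(T)-\kappa_d(T)}{|I|}.$$
By (3), some cell is useful. Accept the first element $X_{s+u}$, $u\ge1$, that lies in a useful cell $d$ with $u\le\ell_d$. If all deadlines pass without an acceptance, the *attempt* $(T,I,s)$ is *late*. It then goes into *overtime* and accepts the next element in any useful cell. In either case, the *duration* of the attempt is the time from $s$ to the acceptance.

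After accepting in cell $d$, replace the task by two new ones: $L$ with the cells below $d$, and $R$ with the cells above $d$. Tasks with empty trees are dropped. Since $\kappa_d(T)$ is finite, every nonempty tree receives a nonempty interval. The accepted elements have the required relative order, because the bands are ordered and each band is filled as a search tree.

Every interval and cell that can occur lies in a single band and has endpoints on the grid of mesh $q=1/(bD^m)$. So every cell has length at least $q=\Omega(1/k)$, and there are only $O(k)$ possible tasks. The outcome of an attempt $(T,I,s)$ depends on the stream but not on $\pi$.

**Claim 2.** *For each $\pi$, the attempts that are not late have total duration at most $\Lambda\gamma_m(\pi)$.*

*Proof.* The sum of $\beta(T)/|I|$ over current tasks starts at $\gamma_m(\pi)$ and ends at $0$. An acceptance in cell $d$ lowers it by $(\beta(T)-\kappa_d(T))/|I|$, which is positive. If the attempt is not late, its duration is at most $\Lambda$ times this decrease. $\square$

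**Claim 3.** *There is a constant $K$ such that $H=Kk^2\ln k$ satisfies $\mathbb E[t^*\mathbf 1_{t^*>H}]=o(1)$.*

*Proof.* Every deadline is at most $\Lambda m^2/q$. So each selector spends at most $K_1k^2\ln k$ time outside overtime, for some constant $K_1$. In overtime, each element is accepted with conditional probability at least $q$. For integers $y\ge2k/q$, the total overtime of one selector therefore exceeds $y$ with probability at most
$$\Pr[\mathrm{Bin}(y,q)<k]\le e^{-qy/8}.$$
Choose $K$ so that $H-K_1k^2\ln k\ge 1+16k\ln k/q$. A union bound over the $k!\le e^{k\ln k}$ patterns gives $\Pr[t^*>H+y]\le e^{-k\ln k-qy/8}$ for all $y\ge0$. The claim follows by integration. $\square$

Let $Y$ be the total duration of all late attempts $(T,I,s)$, over all possible tasks and all multiples $s\le H$ of $k$.

**Claim 4.** $\mathbb EY=o(k^2)$.

*Proof.* By independence and (3), a given attempt is late with probability at most
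$$\exp\Big(-\sum_{d\text{ useful}}\lfloor\ell_d\rfloor\frac{|I|}{D}\Big)\le\exp\big(1-\Lambda(1-\varepsilon/4)\big)\le e\,k^{-1-\varepsilon/2}.$$
Given that it is late, its expected duration is at most $(\Lambda m^2+1)/q=O(k\ln k)$. There are $O(k)$ tasks and $O(k\ln k)$ starting times. Thus $\mathbb EY=O(k^{2-\varepsilon/2}\ln^2k)$. $\square$

Each selector spends at most $k^2$ time in total waiting for multiples of $k$. Its attempts have distinct starting times, so when $t^*\le H$ its late attempts have total duration at most $Y$. The theorem follows with $Z=k^2+Y+t^*\mathbf 1_{t^*>H}$. $\square$

### 3.2. Relative ranks.

In the *relative ranking model*, the selectors learn only how each element compares with the earlier ones. As in [4], an initial sample can stand in for the numerical scale.

**Corollary 1.** *Fix $m\ge1$ and $0<\varepsilon<1$. In the relative ranking model there is a strategy for $S_k$ such that, with high probability, every $\pi\in S_k$ satisfies*
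$$t_k(\pi)\le(1+\varepsilon)\gamma_m(\pi)\ln k+o(k^2\ln k).$$

*Proof.* The strategy above only needs to know which of the $N=1/q$ grid intervals contains each element. Let the first $Nk=O(k^2)$ elements pass, and use those of ranks $k,2k,\dots,(N-1)k$ as grid points. By a Chernoff bound, with high probability all $N$ resulting intervals have length at least $(1-\varepsilon/8)q$. Condition on such a sample, and run the strategy as if all these lengths were $q$.

Claim 2 is unaffected. Each acceptance probability is at least $1-\varepsilon/8$ times its former value. So Claim 3 holds with a larger $K$, and the probability of being late in Claim 4 is at most $e\,k^{-1-\varepsilon/4}$. The conditional expectation of $Z$ is still $O(k^2)$, and Markov's inequality completes the proof. $\square$

## 4. Lower Bounds from Heap Orderings

### 4.1. Preliminaries.

We now show that any large family of heap orderings of one tree is hard. We need a standard consequence of negative association [5].

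**Fact 2.** *Throw finitely many balls independently, not necessarily with the same distribution, each into at most one of several bins. The probability that every bin is occupied is at most the product of the probabilities that the individual bins are occupied.*

We also need to know that the stream has no crowded spots. Divide time into consecutive periods of length $k$, and divide $[0,1]$ into $k$ equal intervals. Call the stream *regular* if each of the first $\lceil k\ln k\rceil$ periods has at most $\ln k$ elements in each interval.

**Claim 5.** *The stream is regular with high probability.*

*Proof.* Each of the $O(k^2\ln k)$ counts is distributed as $\mathrm{Bin}(k,1/k)$. It exceeds $\ln k$ with probability at most $(e/\ln k)^{\ln k}=k^{-\omega(1)}$. $\square$

### 4.2. Finding a slow pattern.

**Theorem 2.** *Fix $C\ge1$ and $0<\varepsilon<1$. Let $T$ be a tree with $k$ nodes, and let $F$ be a family of at least $k!/C^k$ patterns of shape $T$. For every strategy for $F$, with high probability,*
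$$t^*>\big(\beta(T)-\varepsilon k^2\big)\ln k.$$
*The probability estimate is uniform in $T$, $F$ and the strategy.*

*Proof.* Implied constants may depend on $C$ and $\varepsilon$. Put $\delta=\varepsilon/4$ and $\Lambda=(1-2\delta)\ln k$. By (1), the size of $F$ implies
$$\prod_{v\in T}|T_v|\le C^k. \tag{4}$$

**The rounds.** We construct stopping times $0=s_0<s_1<\dots<s_k$, nodes $v_1,\dots,v_k$, and nonempty sets $F=A_0\supseteq A_1\supseteq\dots\supseteq A_k$. Both $v_j$ and $A_j$ are determined at time $s_j$. Every pattern in $A_j$ has a heap ordering beginning with $v_1,\dots,v_j$, and its selector places these nodes at times $s_1,\dots,s_j$. In particular, all members of $A_j$ have the same available nodes and the same slot intervals.

Consider round $j$, and write $s=s_{j-1}$ and $A=A_{j-1}$. For an available node $v$, let $A^v$ be the set of patterns in $A$ whose $j$th node is $v$. Call $v$

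- *frequent* if $|A^v|\ge|A|/(2k)$;
- *dominant* if $|A^v|\ge k^{\delta-1}|A|$.

Suppose that $X_t$ is the $r$th element to fall in $I_v$ after time $s$, and that it has relative position $z$ in $I_v$. Call the time $t$

- *common* for $v$ if at least $|A^v|/(r(r+1))$ patterns $\pi\in A^v$ have $t_j(\pi)=t$;
- *slow* for $v$ if $t-s\ge\Lambda\big(\beta(T_v)-\varphi_{T_v}(z)\big)/|I_v|$.

Both properties are determined at time $t$. Every member of $A^v$ eventually accepts an element of $I_v$, and $\sum_{r\ge1}1/(r(r+1))=1$. So every frequent node almost surely has a common time.

If some node is dominant, the round is *forced*. Let $v_j$ be the leftmost dominant node, and let $s_j$ be its first common time.

Otherwise the round is *free*. Let $s_j$ be the first time that is both common and slow for some frequent node, and let $v_j$ be that node. It is unique because the slot intervals are disjoint. If no such time exists, the construction *stalls*.

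In both cases, put $A_j=\{\pi\in A^{v_j}:t_j(\pi)=s_j\}$.

**Claim 6.** *For large $k$, the construction stalls with probability at most $k\exp(-k^\delta/20)$.*

*Proof.* Condition on the history up to the start $s$ of a free round. Since $s$ is a stopping time, the subsequent elements are independent and uniform.

The nodes that are not frequent account for at most half of $A$, and no node is dominant. So there are at least $k^{1-\delta}/2$ frequent nodes. Their intervals are disjoint, so all but at most $\ln k$ of them satisfy $|I_v|\le1/\ln k$.

Fix such a node $v$. Let $p_u$ be the probability that $X_{s+u}$ lies in $I_v$ and that $s+u$ is not slow for $v$. Then
$$p_u=|I_v|\cdot\Big|\Big\{z\in(0,1):\ \Lambda\,\frac{\beta(T_v)-\varphi_{T_v}(z)}{|I_v|}>u\Big\}\Big|.$$
This is nonincreasing in $u$ and vanishes for large $u$. Comparing the sum with an integral and using (2),
$$\sum_{u\ge1}p_u\le\Lambda\int_0^1\big(\beta(T_v)-\varphi_{T_v}(z)\big)_+\,dz=\Lambda.$$

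Let $E_v$ be the event that every arrival in $I_v$ after time $s$ is slow for $v$. Since $p_u\le1/\ln k$, we have $1-p_u\ge\exp(-p_u(1+2/\ln k))$. Therefore
$$\Pr[E_v]=\prod_{u\ge1}(1-p_u)\ge e^{-\Lambda-2}=e^{-2}k^{2\delta-1}.$$

Apply Fact 2 with one bin for each such $v$, where an element enters bin $v$ if it lies in $I_v$ and is not slow. The probability that none of the events $E_v$ occurs is at most
$$\exp\Big(-\big(k^{1-\delta}/2-\ln k\big)\,e^{-2}k^{2\delta-1}\Big)\le\exp(-k^\delta/20).$$
If some $E_v$ occurs, then every common time for $v$ is slow, and the round ends. A union bound over the $k$ rounds proves the claim. $\square$

From now on, assume that the construction does not stall and that the stream is regular. The set $A_k$ then consists of one pattern, whose selector finishes at time $s_k\le t^*$. Since $\beta(T)\le k^2$, we are done if $s_k>k^2\ln k$. So assume also that $s_k\le k^2\ln k$. The rest of the argument is deterministic.

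For $v=v_j$, write $u_v=s_j-s_{j-1}$ and $w_v=|I_v|$. Let $r_v$ be the number of elements that fall in $I_v$ during $(s_{j-1},s_j]$. Let $B$ be the set of nodes placed in forced rounds.

**Claim 7.** $|B|=O(k\ln\ln k/\ln k)$.

*Proof.* A free round keeps at least a fraction $1/(2k(r_v+1)^2)$ of the current set. In a forced round this bound improves by a factor $k^\delta$. Hence
$$1=|A_k|\ge|F|\,(2k)^{-k}\,k^{\delta|B|}\prod_v(r_v+1)^{-2}.$$
Since $|F|\ge(k/(eC))^k$, it follows that
$$\delta|B|\ln k\le k\ln(2eC)+2\sum_v\ln(r_v+1). \tag{5}$$

By regularity, $r_v\le(2+u_v/k)(2+kw_v)\ln k$. We bound the contributions of the first two factors separately. As $\sum_vu_v=s_k\le k^2\ln k$, concavity gives
$$\sum_v\ln(2+u_v/k)\le k\ln(2+\ln k).$$

For the widths, note that the nodes whose intervals contain a given point lie on one path from the root. Their subtrees therefore have distinct sizes. Integrating over the point gives
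$$\sum_v\frac{w_v}{|T_v|}\le1+\frac12+\dots+\frac1k\le1+\ln k.$$
Now (4) and concavity yield
$$\sum_v\ln(2+kw_v)\le\sum_v\ln|T_v|+\sum_v\ln\Big(2+\frac{kw_v}{|T_v|}\Big)\le k\ln C+k\ln(3+\ln k).$$
So the right side of (5) is $O(k\ln\ln k)$. $\square$

Let $B^*$ consist of the nodes of $B$ and all their ancestors.

**Claim 8.** $|B^*|=o(k)$.

*Proof.* Put $M=\sqrt{\ln k}$. Each node of $B$ has at most $M$ ancestors, itself included, whose subtrees have size at most $M$. By (4), at most $k\ln C/\ln M$ nodes have larger subtrees. Thus $|B^*|\le M|B|+k\ln C/\ln M$, which is $o(k)$ by Claim 7. $\square$

Deleting $B^*$ from $T$ leaves disjoint subtrees $T_{y_1},\dots,T_{y_p}$. Every node $v$ in them was placed at a slow time, which means that
$$u_v\ge\Lambda\Big(\frac{\beta(T_v)}{w_v}-\sum_{v'\text{ child of }v}\frac{\beta(T_{v'})}{w_{v'}}\Big).$$
These inequalities telescope over each subtree. The intervals $I_{y_i}$ are disjoint, so $\sum_iw_{y_i}\le1$. By Cauchy–Schwarz,
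$$s_k\ge\Lambda\sum_{i=1}^p\frac{\beta(T_{y_i})}{w_{y_i}}\ge\Lambda\Big(\sum_{i=1}^p\sqrt{\beta(T_{y_i})}\Big)^2.$$

Applying Claim 1 at each node of $B^*$ gives $\sum_i\sqrt{\beta(T_{y_i})}\ge\sqrt{\beta(T)}-|B^*|$. Using $\beta(T)\le k^2$ and Claim 8, we conclude that
$$t^*\ge s_k\ge(1-2\delta)\big(\beta(T)-2k|B^*|\big)\ln k\ge\big(\beta(T)-2\delta k^2-o(k^2)\big)\ln k.$$
Since $2\delta<\varepsilon$, the theorem follows from Claims 5 and 6. $\square$

**Corollary 2.** *Fix $C\ge1$. Every family $F\subseteq S_k$ with $|F|\ge k!/C^k$ satisfies $\mathrm{OPT}(F)\ge(c_--o(1))k^2\ln k$.*

*Proof.* At least $k!/(4C)^k$ members of $F$ share a shape $T$, and $\beta(T)\ge\beta_k^-$. Apply Theorem 2 to these members. $\square$

### 4.3. The time to select every pattern.

To match the upper bound, we need a tree that has both nearly maximal cost and many heap orderings. We obtain one by hanging hard subtrees from the slots of a small seed.

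**Theorem 3.** *As $k\to\infty$,*
$$\mathrm{OPT}(S_k)=(c_++o(1))\,k^2\ln k.$$
*Moreover, fix $\eta>0$. Some strategy satisfies $t^*\le(c_++\eta)k^2\ln k$ with high probability, and every strategy satisfies $t^*\ge(c_+-\eta)k^2\ln k$ with high probability. These two statements also hold in the relative ranking model.*

*Proof.* For fixed $m$, every $\pi\in S_k$ satisfies
$$\gamma_m(\pi)\le b^2\beta_m^++bm^2=\big(\beta_m^+/m^2+o(1)\big)k^2.$$
Take $m$ large and $\varepsilon$ small in Theorem 1. This gives the upper bound in expectation, and Markov's inequality for $Z$ gives it with high probability. Corollary 1 covers relative ranks.

For the lower bound, fix $m$ and a tree $Q$ with $m$ nodes and $\beta(Q)=\beta_m^+$. Put $g=\lfloor k/(m+1)\rfloor$ and $h=k-mg\ge g$. Take a *seed* tree with $h$ nodes, in which the two subtrees of every node differ in size by at most one. It has $h+1$ free slots. Hang a copy of $Q$ from $g$ of them, and call the result $T$. This tree has $k$ nodes, and repeated use of Claim 1 gives
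$$\beta(T)\ge g^2\beta_m^+=\Big(\frac{\beta_m^+}{(m+1)^2}-o(1)\Big)k^2.$$

It remains to count the heap orderings of $T$. The seed has at most $2^d$ nodes at depth $d$. Each has a subtree of size at most $h/2^d$ within the seed, and hence of size at most $(2m+1)h/2^d$ in $T$. Nodes outside the seed have subtrees of size at most $m$. Also,
$$\sum_{0\le d\le\log_2h}2^d\ln(h/2^d)\le h\ln2\sum_{i\ge0}\frac{i+1}{2^i}=h\ln16.$$
So $\prod_v|T_v|\le C^k$ with $C=16(2m+1)$. By (1), at least $k!/C^k$ patterns have shape $T$.

A strategy for $S_k$ restricts to a strategy for these patterns, and Theorem 2 applies to it. Taking $m$ large and $\varepsilon$ small gives the lower bound with high probability, and hence in expectation. Strategies that use only relative ranks are a special case. $\square$

The same two estimates determine how much is saved by abandoning a fixed fraction of the patterns.

**Theorem 4.** *For every fixed $0<\alpha<1$,*
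$$\min_{F\subseteq S_k,\ |F|\ge\alpha k!}\mathrm{OPT}(F)=(c_{\rm typ}+o(1))\,k^2\ln k.$$

*Proof.* Fix $m$ and $0<\varepsilon<1$. If $\pi$ is uniform on $S_k$, the patterns $\pi^{(i)}$ of its full blocks are independent and uniform on $S_m$. By the law of large numbers, all but $o(k!)$ patterns satisfy
$$\gamma_m(\pi)\le\big(\beta_m^{\rm typ}/m^2+\varepsilon\big)k^2.$$
Apply Theorem 1 to the family of these patterns. Taking $m$ large and $\varepsilon$ small proves the upper bound.

Conversely, let $|F|\ge\alpha k!$. By Fact 1, for large $k$ at least $\alpha k!/2$ members of $F$ have cost at least $(c_{\rm typ}-\varepsilon)k^2$. At least $k!/5^k$ of these share a shape. Theorem 2 then gives $\mathrm{OPT}(F)\ge(c_{\rm typ}-2\varepsilon-o(1))k^2\ln k$. $\square$

## 5. Open Problems

Our results determine the leading term for all patterns together, but several finer questions remain.

- What is the second-order term of $\mathrm{OPT}(S_k)$? How much does $t^*$ fluctuate under an optimal strategy?
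- Plain banding and a union bound give $\mathrm{OPT}(F)=O(k^2+k\ln|F|)$ for every nonempty family $F$. Which families satisfy $\mathrm{OPT}(F)=O(k^2)$?
- For $0<\alpha<1$, what is the leading constant for the hardest family of $k^{\alpha k}$ patterns?
- Suppose each selector may keep several candidate subsequences and needs to complete only one. How many candidates are needed to bring the time down to $o(k^2\ln k)$?
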